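\documentclass[fleqn]{llncs}
\usepackage{amsmath,amssymb,mathtools}

\newcommand{\X}{\mathop{\bigcirc}\nolimits}
\newcommand{\G}{\mathop{\square}\nolimits}
\newcommand{\F}{\mathop{\lozenge}\nolimits}
\newcommand{\U}{\mathbin{\mathcal{U}}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\blank}{{\sqcup}}
\newcommand{\nm}[1]{\mathit{#1}}
\newcommand{\tes}{\textsc{2ExpSpace}}

\title{The Exact Complexity of Synthesis from Hyperproperties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of HyperLTL realizability for every quantifier prefix. Apart from the existential fragment and plain LTL, it was known that the $\exists^*\forall^1$ fragment lies in \textsc{3ExpTime} and that all remaining prefixes are undecidable. We prove that the $\exists^*\forall^1$ fragment is \tes-complete. Each remaining prefix is $\Sigma^1_{k+1}$-complete, where $k$ counts the quantifier blocks after the leading existential quantifiers. Thus $\forall\forall$ is $\Sigma^1_2$-complete, $\forall\exists$ is $\Sigma^1_3$-complete, and the full problem is equivalent to truth in second-order arithmetic. One input bit and one output bit suffice for these completeness results. It follows that distributed LTL synthesis is $\Sigma^1_2$-complete for two processes, and that some $\forall\exists$ specification is realizable exactly if a nonconstructible real exists.
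\end{abstract}

\section{Introduction}

A \emph{hyperproperty}~\cite{CS10} is a requirement on the set of all executions of a system. Secrecy and symmetry are requirements of this kind, because a violation becomes visible only when executions are compared. The logic HyperLTL~\cite{CFKMRS14} describes such comparisons by placing trace quantifiers in front of an LTL formula. For instance, $\forall\pi\exists\pi'.\ \G\neg h_{\pi'}\land\G(o_\pi\leftrightarrow o_{\pi'})$ says that whatever an observer sees on the output $o$ could also have happened without the secret input $h$.

The \emph{realizability} problem asks whether some system satisfies a given formula. A system is a strategy that chooses outputs based on the inputs seen so far. Finkbeiner, Hahn, Lukert, Stenger, and Tentrup~\cite{FHLST18} introduced this problem for HyperLTL and located its decidability border. They showed that the $\exists^*$ fragment is \textsc{PSpace}-complete, that the $\exists^*\forall^1$ fragment is in \textsc{3ExpTime}, and that the prefixes $\forall\forall$ and $\forall\exists$ are undecidable.

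This leaves a question on each side of the border. On the decidable side, do leading existential quantifiers really make synthesis more expensive than for LTL, where it is \textsc{2ExpTime}-complete? On the other side, how undecidable is the problem? The degree tells us whether a search for implementations, or for counterexamples, can ever be complete. It also tells us whether quantifier alternations can be compiled away.

We answer the first question by showing that the $\exists^*\forall^1$ fragment is \tes-complete, already with a single existential quantifier. Implementations of triply exponential size always suffice and are sometimes necessary.

We answer the second question by showing that the undecidable prefixes climb the analytical hierarchy, one level per quantifier block, starting at $\Sigma^1_2$. The main obstacle is that a prefix like $\forall\exists$ leaves no spare quantifier. The same two traces must both force the strategy to simulate a Turing machine and represent two set quantifiers of arithmetic. We let the \emph{limit behavior} of an input decide which task the traces perform. No finite history reveals this choice, so the strategy has to simulate the machine correctly on all inputs.

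\subsubsection{Related Work.}
The closest work is~\cite{FHLST18} and its journal version~\cite{FHLST20}; see also the survey~\cite{Fin25}. The decidability analysis was extended to HyperQPTL in~\cite{FHHT20}. We are not aware of earlier matching bounds for any prefix other than $\exists^n$ and $\forall$.

HyperLTL \emph{satisfiability} is $\Sigma^1_1$-complete~\cite{FKTZ25} and reduces to its $\forall^*\exists^*$ fragment~\cite{MZ20}. Our results show that realizability is harder already for $\forall\forall$ and has no such normal form. Equivalence to second-order arithmetic is known for the model checking of asynchronous extensions of HyperLTL~\cite{RZ25,RZ26}, where traces also play the role of sets of numbers. Finkel~\cite{Fin16} proved high undecidability and independence from ZFC for games whose winning conditions are given by counter automata or asynchronous two-tape automata. Our specifications are synchronous and have plain LTL bodies.

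We use several classical ideas. Forcing two runs to print successive machine configurations goes back to Peterson and Reif~\cite{PR79} and Pnueli and Rosner~\cite{PR90}. Nested counters that are checked at marked positions are familiar from lower bounds for quantified temporal logic~\cite{SVW87} and for games~\cite{KZ16}. Our upper bound starts from the reduction in~\cite{FHLST18} and then removes alternation by complementation, as in~\cite{DK08}.

\section{Preliminaries}

\paragraph{HyperLTL.}
Let $\nm{AP}$ be a finite set of propositions. A formula has the form $\Q_1\pi_1\cdots\Q_r\pi_r.\,\psi$, where $\Q_1\cdots\Q_r\in\{\exists,\forall\}^+$ is the \emph{prefix}. The \emph{body} $\psi$ is an LTL formula over the atoms $a_{\pi_j}$ with $a\in\nm{AP}$. It is built from Boolean connectives, next~$\X$, and until~$\U$, with the derived operators eventually~$\F$ and globally~$\G$. Over a set $T\subseteq(2^{\nm{AP}})^\omega$, the variables range over $T$, the body is evaluated synchronously on the chosen traces, and $a_\pi$ reads $a$ on the trace bound to $\pi$. For $A\subseteq\nm{AP}$, we abbreviate $\bigwedge_{a\in A}(a_\pi\leftrightarrow a_{\pi'})$ by $A_\pi=A_{\pi'}$.

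A \emph{variable} $c$ with a finite range is a group of propositions together with a fixed surjection from their valuations onto that range. We write $c^{+j}$ for the value of $c$ after $j$ more steps. A condition $E$ on finitely many such values can be written in LTL by listing the valuations that satisfy it. We denote this formula by $[E]$.

\paragraph{Strategies.}
Let $\nm{AP}$ be partitioned into inputs $I$ and outputs $O$. A \emph{strategy} is a function $f\colon(2^I)^*\to2^O$. Its trace on $u\in(2^I)^\omega$ is the word $f[u]$ whose letter at position $p\geq0$ is $u_p\cup f(u_0\cdots u_{p-1})$. We write $f\vDash\varphi$ if $\varphi$ holds over the set of all $f[u]$. A strategy is \emph{finite-state} if it is computed by a finite deterministic transition system whose states are labeled with outputs.

As a proof device, we also use \emph{Mealy strategies}, whose output at position $p$ may depend on $u_p$ as well. Every strategy is a Mealy strategy. For every Mealy strategy, the map $u\mapsto f[u]$ is continuous in the product topology.

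\paragraph{Automata.}
We rely on three standard results.
\begin{description}
\item[(A1)] An LTL formula of size $n$ can be translated in doubly exponential time into a deterministic parity automaton with $2^{2^{O(n)}}$ states and $2^{O(n)}$ priorities~\cite{VW94,Pit07}. Sizes of formulas include the list of propositions.
\item[(A2)] In a parity game with finitely many priorities on a possibly infinite graph, the winner has a positional winning strategy~\cite{Zie98}.
\item[(A3)] A nondeterministic B\"uchi automaton $\mathcal B$ with $K$ states has a complement B\"uchi automaton whose states are strings of $O(K\log K)$ bits. Its initial states, accepting states, and transitions on a letter can be recognized in time polynomial in $K$, given the transitions of $\mathcal B$ on that letter~\cite{KV01}.
\end{description}

\paragraph{Turing Machines.}
Our machines are deterministic and have one tape with cells $0,1,2,\dots$. A left move on cell $0$ leaves the head in place, and a halted machine repeats its configuration. Let $S$ be the set of states, $s_0$ the initial state, and $\Gamma$ the tape alphabet with blank $\blank$. Put $\Delta=\Gamma\cup(S\times\Gamma)\cup\{\#\}$. The configuration at time $t$ is a map $C_t\colon\mathbb Z\to\Delta$, with the state attached to the scanned cell and with $C_t(j)=\#$ exactly for $j<0$. From the machine one computes a rule $\rho\colon\Delta^3\to\Delta$ such that
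\begin{equation}\label{eq:rule}
C_{t+1}(j)=\rho\bigl(C_t(j-1),C_t(j),C_t(j+1)\bigr)\qquad\text{for all }j\in\mathbb Z .
\end{equation}
We choose it so that $\rho(\xi,\#,\xi')=\#$ and $\rho(\xi,\xi',\#)=\rho(\xi,\xi',\blank)$ for all $\xi,\xi'$.

\paragraph{Arithmetic.}
For $k\geq1$, a \emph{$\Sigma^1_{k+1}$ formula} has the form
\begin{equation}\label{eq:sigma}
\exists X\,\forall Y_1\,\exists Y_2\cdots\Q_kY_k.\ A ,
\end{equation}
where the displayed quantifiers alternate and range over subsets of $\nat$, and $A$ is arithmetical, i.e., quantifies over numbers only. The class $\Sigma^1_{k+1}$ consists of the subsets of $\nat$ that such formulas define. These classes form a strict hierarchy, and the set of true $\Sigma^1_{k+1}$ sentences is $\Sigma^1_{k+1}$-complete under many-one reductions. Every sentence of second-order arithmetic can be effectively brought into the form~\eqref{eq:sigma} for some $k$. See~\cite[Ch.~16]{Rog87}.

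\section{The Complexity of HyperLTL Synthesis}

This section classifies the realizability problem by quantifier prefix. Table~\ref{tab:results} compares the outcome with the previous bounds. Its first two rows are known results, included for completeness.

\begin{table}[t]
\caption{Complexity of HyperLTL realizability, where $n\geq1$.}
\label{tab:results}
\centering
\begin{tabular}{l@{\quad}l@{\quad}l}
\hline\noalign{\smallskip}
Prefix & Known & This paper\\
\noalign{\smallskip}\hline\noalign{\smallskip}
$\exists^n$ & \textsc{PSpace}-complete~\cite{FHLST18} & \\
$\forall$ & \textsc{2ExpTime}-complete~\cite{PR89,Ros92} & \\
$\exists^n\forall$ & in \textsc{3ExpTime}~\cite{FHLST18} & \tes-complete\\
$\exists^*\forall\forall^+$ & undecidable~\cite{FHLST18} & $\Sigma^1_2$-complete\\
$\exists^*\forall^+\exists^+$ & undecidable~\cite{FHLST18} & $\Sigma^1_3$-complete\\
hard, depth $k$ & undecidable~\cite{FHLST18} & $\Sigma^1_{k+1}$-complete\\
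unrestricted & undecidable~\cite{FHLST18} & second-order arithmetic\\
\noalign{\smallskip}\hline
\end{tabular}
\end{table}

\begin{definition}[Realizability, Depth]
A formula $\varphi$ over $I$ and $O$ is \emph{realizable} if $f\vDash\varphi$ for some strategy $f$. A prefix is \emph{hard} if it contains a $\forall$ that is not its last quantifier. The \emph{depth} of a prefix is the number of maximal blocks of equal quantifiers left after deleting the leading existential quantifiers.
\end{definition}
The prefixes that are not hard are exactly those in the first three rows of the table. Since every strategy has a trace, unused quantifiers can be inserted freely. A lower bound for a prefix therefore holds for every prefix that contains it as a subsequence.

Our reductions use many propositions. The following lemma brings their number down to two. It is the reason why we prove the soundness of each reduction for Mealy strategies.

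\begin{lemma}\label{lem:bit}
Let $\varphi$ be a formula over $I$ and $O$ with $|I|=2|O|+3$ whose prefix contains a $\forall$. One can compute in polynomial time a formula $\varphi'$ with the same prefix, one input, and one output such that:
\begin{enumerate}
\item If $\varphi$ is realizable (by a finite-state strategy), then so is $\varphi'$.
\item If $\varphi'$ is realizable, then some Mealy strategy satisfies $\varphi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $O=\{o_1,\dots,o_h\}$, $\ell=2h+3$, and $I=\{i_0,\dots,i_{\ell-1}\}$. Call a trace over the new input $i$ and output $o$ \emph{framed} if its $o$-values form a concatenation of frames $110\,b_10\,b_20\cdots b_h0$ with bits $b_j$. A framed trace \emph{decodes} to the trace in which $i_j$ holds at position $t$ iff $i$ holds at $t\ell+j$, and $o_j$ holds at $t$ iff $o$ holds at $t\ell+2j+1$.

Pick a universally quantified variable $\pi$ and put
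\begin{align*}
\nm{st}&\coloneqq o_\pi\land\X o_\pi,\qquad
\beta\coloneqq\nm{st}\land\textstyle\bigwedge_{j=1}^{h+1}\X^{2j}\neg o_\pi,\\
\nm{framed}&\coloneqq\beta\land\G(\nm{st}\to\X^\ell\beta).
\end{align*}
The last formula holds iff $\pi$ is framed. In that case $\nm{st}$ holds exactly at the multiples of $\ell$. Define a translation $\alpha\mapsto\alpha'$ of bodies that commutes with the Boolean connectives and, for every trace variable $\tau$, satisfies
\begin{align*}
((i_j)_\tau)'&=\X^ji_\tau, & (\X\alpha)'&=\X^\ell\alpha',\\
((o_j)_\tau)'&=\X^{2j+1}o_\tau, & (\alpha_1\U\alpha_2)'&=(\nm{st}\to\alpha_1')\U(\nm{st}\land\alpha_2').
\end{align*}
By induction, framed traces satisfy $\alpha'$ at position $t\ell$ iff their decodings satisfy $\alpha$ at position $t$. We obtain $\varphi'$ by replacing the body $\psi$ with $\nm{framed}\land\psi'$.

If $f\vDash\varphi$, let $f'$ print in frame $t$ the output of $f$ on the inputs decoded from the earlier frames. Decoding is a bijection from the traces of $f'$ to those of $f$, so $f'\vDash\varphi'$. If $f$ is finite-state, so is $f'$. Conversely, if $f'\vDash\varphi'$, then all its traces are framed, because $\pi$ is universal. The outputs in frame $t$ depend only on the inputs in frames $0,\dots,t$. Hence the decoded traces are exactly the traces of a Mealy strategy, and this strategy satisfies $\varphi$.
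\qed
\end{proof}

\subsubsection{$\exists^*\forall^1$ Fragment.}
Once the existential witnesses are fixed, what remains is a game of perfect information. A positional strategy for this game can be written down step by step alongside the witnesses. Realizability thus becomes a question about word automata.

\begin{lemma}\label{lem:upper}
Realizability of $\exists^*\forall^1$ formulas is in \tes. Every realizable formula of this fragment has an implementation of triply exponential size.
\end{lemma}
\begin{proof}
Let $\varphi=\exists\pi_1\cdots\exists\pi_n\forall\pi.\,\psi$. Following~\cite{FHLST18}, put
\[
\theta\coloneqq\psi\land\textstyle\bigwedge_{j=1}^n\bigl(\G(I_{\pi_j}=I_\pi)\to\G(O_{\pi_j}=O_\pi)\bigr).
\]
Let $\Lambda=(2^{\nm{AP}})^n$. Then $f\vDash\varphi$ iff there is a $w\in\Lambda^\omega$ such that $(w,f[u])$ satisfies $\theta$ for all $u$. Indeed, the added conjuncts hold for all $u$ iff every component of $w$ is a trace of $f$.

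By (A1), take a deterministic parity automaton for $\theta$ with state set $Q$, initial state $q_0$, and transition function $\delta$. For fixed $w$, consider the following parity game. In position $(t,q)$, which has the priority of $q$, the system picks $o\in2^O$ and then the environment picks $i\in2^I$. The play continues in $(t+1,\delta(q,(w_t,i\cup o)))$. A strategy $f$ as above exists for $w$ iff the system wins from $(0,q_0)$. By (A2), it then wins with a positional strategy, that is, with a sequence of maps $\sigma_t\colon Q\to2^O$.

Let $\mathcal B$ be a B\"uchi automaton that reads $(w_0,\sigma_0)(w_1,\sigma_1)\cdots$, guesses inputs $u_t$, and follows the run $q_{t+1}=\delta(q_t,(w_t,u_t\cup\sigma_t(q_t)))$. It accepts if this run violates the parity condition. To check this, it guesses the decisive priority and a time after which no more significant priority occurs. Its number $K$ of states is doubly exponential in $|\varphi|$, and $\varphi$ is realizable iff $\mathcal B$ rejects some word.

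We guess an accepting lasso of the complement automaton from (A3), one transition at a time. States and letters have descriptions of doubly exponential length, so this takes doubly exponential space. Savitch's theorem removes the nondeterminism.

If a lasso exists, there is one of length $2^{O(K\log K)}$. A transition system that stores the current position in the lasso and the current state $q\in Q$, and outputs $\sigma_t(q)$, implements $\varphi$.
\qed
\end{proof}

For the lower bound, the existential trace commits the system to a computation before the environment has moved. The environment then points at two tape cells. If their contents do not match, the system must show that the cells have different addresses.

\begin{lemma}\label{lem:lower}
Realizability of $\exists\forall$ formulas is \tes-hard, even with one input and one output.
\end{lemma}
\begin{proof}
Fix a machine $M$ that decides a language in \tes. Given a nonempty input word $v$, choose $n>|v|$, polynomial in $|v|$, such that $M$ uses at most $N-2$ cells, where $N=2^{2^n}$. Let $c_0c_1\cdots$ be the concatenation of the words $C_t(-1)C_t(0)\cdots C_t(N-2)$ for $t=0,1,\dots$. This sequence is determined by its first $N$ letters and the recurrence
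\begin{equation}\label{eq:rec}
c_{h+N}=\rho(c_{h-1},c_h,c_{h+1})\qquad(h\geq0).
\end{equation}
The value of $c_{-1}$ is irrelevant, because $c_0=\#$.

\emph{The formula.} The outputs are $d_1,\dots,d_n$ and a set $W$. The set $W$ consists of propositions $b_1,\dots,b_n,a,\nm{cy}$ and three variables $l,c,r$ with range $\Delta$. The inputs are $e_1,e_2$ and enough unused propositions to have $|I|=2|O|+3$. Put
\[
\nm{first}\coloneqq\textstyle\bigwedge_j\neg b_j,\qquad
\nm{last}\coloneqq\bigwedge_jb_j,\qquad
\nm{rowend}\coloneqq\nm{last}\land a\land\nm{cy}.
\]
Let $\nm{shape}$ be the conjunction of the following conditions on $W$.
\begin{enumerate}
\item The bits $b_1,\dots,b_n$ start at zero and count modulo $2^n$. We call their value the \emph{index} of a position. They cut time into \emph{blocks} of length $2^n$, numbered from $0$. The values of $a$ in a block, least significant bit first, form its \emph{address}.
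\item $\nm{cy}\land\G(\X\nm{cy}\leftrightarrow(\nm{last}\lor(\nm{cy}\land a)))$. So $\nm{cy}$ is the carry for incrementing the address, and $\nm{rowend}$ marks the ends of the blocks with address $N-1$.
\item Block $0$ has address $0$.
\item The variables $l,c,r$ are constant within each block, and $[l^{+1}=c]\land[c^{+1}=r]$ holds at the end of each block.
\item The values of $c$ in blocks $0,\dots,|v|$ are $c_0,\dots,c_{|v|}$. From the next block on, $c$ is blank up to and including the next position that satisfies $\nm{rowend}$.
\item Eventually, $c$ contains the accepting state.
\end{enumerate}
Each condition has an LTL formula of polynomial size. For condition~5, nest the operator $\alpha\mapsto\neg\nm{last}\U(\nm{last}\land\X\alpha)$, which moves to the next block.

The environment marks two positions with $e_1$ and $e_2$. For $j\in\{1,2\}$, let
\begin{align*}
\nm{once}_j&\coloneqq\neg e_j\U(e_j\land\X\G\neg e_j),\qquad
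@_j\alpha\coloneqq\F(e_j\land\alpha),\\
\nm{adj}(\varepsilon)&\coloneqq@_1\bigl(\neg\varepsilon\U(\varepsilon\land\X(\neg\varepsilon\U e_2))\bigr),\\
\nm{hit}&\coloneqq\textstyle\bigwedge_{i=1}^n(b_i\leftrightarrow\F\G d_i),\qquad
\nm{bit}\coloneqq\neg\nm{hit}\U(\nm{hit}\land a).
\end{align*}
Suppose that each mark occurs exactly once, and cut time into segments that end at the positions satisfying $\varepsilon$. Then $\nm{adj}(\varepsilon)$ says that $e_2$ lies in the segment directly after that of $e_1$. The truth value of $\F\G d_i$ is the same at all positions of a trace. Hence $\nm{hit}$ selects exactly one index, the same in all blocks. At the start of a block, $\nm{bit}$ is the address bit with this index. Now define
\begin{align*}
\nm{inc}\coloneqq{}&\Bigl(\nm{adj}(\nm{last})\land\textstyle\bigwedge_i(@_1b_i\leftrightarrow@_2b_i)\Bigr)\to\bigl(@_2a\leftrightarrow@_1(a\nleftrightarrow\nm{cy})\bigr),\\
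\nm{succ}\coloneqq{}&\Bigl(\nm{adj}(\nm{rowend})\land@_1\nm{first}\land@_2\nm{first}\land(@_1\nm{bit}\leftrightarrow@_2\nm{bit})\Bigr)\\
&\to\textstyle\bigwedge_{\xi\in\Delta}\bigl(@_1[\rho(l,c,r)=\xi]\to@_2[c=\xi]\bigr),\\
\varphi_v\coloneqq{}&\exists\pi'\forall\pi.\ \G(W_\pi=W_{\pi'})\land\nm{shape}\land\bigl((\nm{once}_1\land\nm{once}_2)\to(\nm{inc}\land\nm{succ})\bigr).
\end{align*}
Propositions without a trace subscript are read on $\pi$.

\emph{If $M$ accepts $v$, then $\varphi_v$ is realizable.} On $W$, the strategy ignores its inputs. It gives block $h$ the address $h\bmod N$ and the values $(l,c,r)=(c_{h-1},c_h,c_{h+1})$, with the correct indices and carries. This satisfies the first conjunct, $\nm{shape}$, and $\nm{inc}$. Once both marks have appeared, the strategy compares the addresses of the blocks of their first occurrences. If these differ, it outputs on $d_1,\dots,d_n$ forever an index at which they differ. The premise of $\nm{succ}$ can then hold only if the marked blocks are $h$ and $h+N$ for some $h$. In this case the conclusion is~\eqref{eq:rec}.

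\emph{If a Mealy strategy satisfies $\varphi_v$, then $M$ accepts $v$.} All traces share one $W$-part, which satisfies $\nm{shape}$. Every pair of positions is marked on some trace. Marking $p$ and $p+2^n$, for all $p$, shows by $\nm{inc}$ that block $h$ has address $h\bmod N$. Now mark the starts of blocks $h$ and $h+N$. Their addresses agree, so the premise of $\nm{succ}$ holds, whichever index $\nm{hit}$ selects. By condition~4, the values of $c$ therefore obey~\eqref{eq:rec}. By condition~5, they are $c_0c_1\cdots$, and by condition~6, $M$ accepts.

Applying Lemma~\ref{lem:bit} to $\varphi_v$ completes the reduction.
\qed
\end{proof}

Together, the two lemmas settle the fragment.

\begin{theorem}\label{thm:ea}
Realizability is \tes-complete for the $\exists^*\forall^1$ fragment and for each prefix $\exists^n\forall$ with $n\geq1$. One input and one output suffice for hardness.
\end{theorem}

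\begin{corollary}
There are realizable $\exists\forall$ formulas of size polynomial in $j$ all of whose implementations have at least $2^{2^{2^j}}$ states.
\end{corollary}
\begin{proof}
Take $\varphi_v$ with $|v|=j$ for a machine that runs through all values of a counter with $2^{2^j}$ bits and then accepts. The common $W$-part of the traces has at least as many distinct suffixes as the computation has distinct configurations. On a constant input, the output of a transition system has at most as many distinct suffixes as the system has states.
\qed
\end{proof}

\subsubsection{Fragments with a Hard Prefix.}
Let $P_1=\forall\forall$. For $k\geq2$, let $P_k=\forall\exists\forall\cdots$ be the alternating prefix of length $k$. Every hard prefix of depth $k$ contains $P_k$ as a subsequence, so it suffices to prove the lower bound for $P_k$.

We proceed in three steps. First, we replace the arithmetical part of a $\Sigma^1_{k+1}$ sentence by a machine. Second, we give two tests on pairs of traces that force a strategy to simulate this machine. Third, we fit both tests and the set quantifiers into the single prefix $P_k$.

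From now on, machines have a distinguished state $s_!$, and $\Delta_!=\{s_!\}\times\Gamma$. A machine \emph{signals} at time $t$ if $C_t(0)\in\Delta_!$. Its initial tape holds an infinite word $z=z_0z_1\cdots$. We assume that its first step only switches to a fixed state other than $s_!$, without moving or changing the tape. This gives two facts:
\begin{description}
\item[(D1)] $C_t(j)$ depends only on $z_0,\dots,z_{t+j}$, by~\eqref{eq:rule}.
\item[(D2)] Whether the machine signals at time $p+1$ depends only on $z_0,\dots,z_{p-1}$, because at times $1,\dots,p$ its head is on a cell below $p$.
\end{description}
We identify a tuple $(X,Y_1,\dots,Y_k)$ of sets with the word over $2^{\{x,y_1,\dots,y_k\}}$ in which $x$ holds at the positions in $X$ and $y_j$ holds at the positions in $Y_j$. The first step is a standard normal form.

\begin{lemma}\label{lem:nf}
From a sentence~\eqref{eq:sigma} one can compute a machine $M$ such that the truth value of the sentence is unchanged if $A$ is replaced by the following condition $A_M$: started on $(X,Y_1,\dots,Y_k)$, the machine $M$ signals infinitely often (for even $k$), respectively finitely often (for odd $k$).
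\end{lemma}
\begin{proof}
Let $k$ be even, so that $\Q_k=\exists$. By Kleene's normal form theorem~\cite[Ch.~16]{Rog87}, one can compute a decidable predicate $R$ such that $\exists Y_k.\,A$ is equivalent to
\[
\exists\alpha\in\nat^\nat\ \forall n.\ R(X{\restriction}n,Y_1{\restriction}n,\dots,Y_{k-1}{\restriction}n,\alpha{\restriction}n),
\]
where ${\restriction}n$ takes the first $n$ values. Code $\alpha$ by the infinite set $Y_k$ with characteristic sequence $0^{\alpha(0)}10^{\alpha(1)}1\cdots$. In round $n=0,1,\dots$, the machine searches for the first $n$ elements of $Y_k$ and evaluates $R$, keeping its input on a separate track. If $R$ holds, it signals once and begins the next round. Otherwise it halts without signaling. It signals infinitely often iff $Y_k$ is infinite and codes a witness $\alpha$. For odd $k$, apply this construction to $\exists Y_k.\,\neg A$.
\qed
\end{proof}

\paragraph{Simulation.}
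Let $Z=\{x,y_1,\dots,y_k\}$ and let $M$ be a machine with $2^Z\subseteq\Gamma$. Lemmas~\ref{lem:sim} and~\ref{lem:dense} also hold for $Z=\emptyset$, with the same proofs; we use that case in Sec.~\ref{sec:finite}. Let $I$ be any set of inputs that contains $y_1,\dots,y_k$, a \emph{mark} $m$, and a \emph{selector} $\nm{sel}$. Let $O$ be any set of outputs that contains $x$, a proposition $\nm{sig}$, and a variable $c$ with range $\Delta$. We pad these sets so that $|I|=2|O|+3$. The \emph{data word} of a trace is its projection to $Z$, and the variable $z$ denotes its current letter.

A first mark at position $t$ asks the strategy to print $C_t$ on $c$, where $M$ is started on the data word. We check the answers using two maps on input sequences. Let $g_1(u)=\emptyset^\omega$. Let $g_2(u)$ be $u$ with the values of $m$ delayed by one step and $m$ false at position $0$. The body $\gamma_i$ below says that the input of $\pi_2$ is the image under $g_i$ of the input of $\pi_1$:
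\begin{align*}
\gamma_1&\coloneqq\G\textstyle\bigwedge_{a\in I}\neg a_{\pi_2},\\
\gamma_2&\coloneqq\neg m_{\pi_2}\land\G(m_{\pi_1}\leftrightarrow\X m_{\pi_2})\land\G\textstyle\bigwedge_{a\in I\setminus\{m\}}(a_{\pi_1}\leftrightarrow a_{\pi_2}).
\end{align*}
The two tests $\chi_1$ and $\chi_2$ are defined as follows, where symbols without a trace subscript are read on $\pi_1$:
\begin{align*}
\nm{init}&\coloneqq m\to\bigl([c=\#]\land[c^{+1}=(s_0,z)]\land\X\G[c^{+1}=z]\bigr),\\
\nm{report}&\coloneqq\G\bigl(([c^{+1}=\#]\land[c^{+2}\neq\#])\to(\nm{sig}\leftrightarrow[c^{+2}\in\Delta_!])\bigr),\\
\chi_1&\coloneqq\G(x\leftrightarrow x_{\pi_2})\land\nm{init}\land\nm{report},\\
\chi_2&\coloneqq[c_{\pi_2}=\#]\land[c^{+1}_{\pi_2}=\#]\land\G[c^{+2}_{\pi_2}=\rho(c,c^{+1},c^{+2})].
\end{align*}
A Mealy strategy $f$ is \emph{faithful} if $(f[u],f[g_i(u)])$ satisfies $\chi_i$ for all $u$ and both $i\in\{1,2\}$. We write $X_f$ for the set of positions at which $x$ holds on $f[\emptyset^\omega]$.

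\begin{lemma}\label{lem:sim}
Faithful strategies have the following properties.
\begin{enumerate}
\item Let $f$ be a faithful Mealy strategy. On every trace of $f$, the output $x$ holds exactly at the positions in $X_f$. On every trace of $f$ without a mark, $\nm{sig}$ holds at position $p$ iff $M$, started on the data word of that trace, signals at time $p+1$.
\item For every $X\subseteq\nat$ there is a faithful strategy $f$ with $X_f=X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The claim about $x$ is the first conjunct of $\chi_1$. In particular, changing the marks in $u$ does not change the data word of $f[u]$. Let $C_0,C_1,\dots$ be the computation on this data word. We prove by induction on $t$:
\begin{equation}\label{eq:inv}
\begin{aligned}
&\text{if the first mark of $u$ is at position $t$, then}\\
&\text{$c$ has the value $C_t(p-t-1)$ at every position $p$ of $f[u]$.}
\end{aligned}
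\end{equation}
For $t=0$, this is $\nm{init}$. An input whose first mark is at $t+1$ equals $g_2(u)$ for some $u$ whose first mark is at $t$. By $\chi_2$, the value of $c$ on $f[g_2(u)]$ is $\#$ at positions $0$ and $1$, as required. At position $p+2$, it is
\[
\rho\bigl(C_t(p-t-1),C_t(p-t),C_t(p-t+1)\bigr)=C_{t+1}(p-t),
\]
which is again the required value. This proves~\eqref{eq:inv}.

Now let $u$ have no mark, fix $p$, and obtain $u'$ by adding a mark at position $p+1$. By~\eqref{eq:inv}, the values of $c$ on $f[u']$ at positions $p+1$ and $p+2$ are $\#$ and $C_{p+1}(0)\neq\#$. By $\nm{report}$, the output $\nm{sig}$ holds at position $p$ of $f[u']$ iff $C_{p+1}(0)\in\Delta_!$. Since $u$ and $u'$ agree up to and including position $p$, so do $f[u]$ and $f[u']$.

(2) At position $p$, output $x$ iff $p\in X$, and output $\nm{sig}$ iff $M$ signals at time $p+1$ on the data word. Set $c$ to $C_t(p-t-1)$ if the first mark occurred at some $t<p$, and to $\#$ otherwise. By (D1) and (D2), these outputs depend only on $X$ and the inputs before position $p$. So they define a strategy.

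This strategy satisfies~\eqref{eq:inv}, and $c$ is constantly $\#$ on inputs without a mark. This gives $\nm{init}$, and it gives $\chi_2$ by~\eqref{eq:rule} and $\rho(\#,\#,\#)=\#$. The premise of $\nm{report}$ holds at $p$ only if the first mark is at $p+1$. In that case $c^{+2}=C_{p+1}(0)$, so the conclusion holds too.
\qed
\end{proof}

\paragraph{Sharing the Quantifiers.}
Every input sequence for $\pi_1$ satisfies exactly one of the three \emph{modes}
\[
\mu_0\coloneqq\F\G\neg\nm{sel}_{\pi_1},\qquad
\mu_1\coloneqq\F\G\nm{sel}_{\pi_1},\qquad
\mu_2\coloneqq\neg\mu_0\land\neg\mu_1 .
\]
Each mode is dense: every finite input sequence has an extension in that mode. For a body $\eta$ over $\pi_1,\dots,\pi_k$, we define a formula $\Phi(\eta)$ with prefix $P_k$ as
\begin{align*}
&\forall\pi_1\forall\pi_2.\ (\mu_0\to\eta)\land\textstyle\bigwedge_{i=1,2}(\gamma_i\to\chi_i)&&\text{if }k=1,\\
&\forall\pi_1\exists\pi_2\cdots\Q_k\pi_k.\ (\mu_0\to\eta)\land\textstyle\bigwedge_{i=1,2}\bigl(\mu_i\to(\gamma_i\land\chi_i)\bigr)&&\text{if }k\geq2.
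\end{align*}

\begin{lemma}\label{lem:dense}
A Mealy strategy satisfies $\Phi(\eta)$ iff it is faithful and satisfies
\begin{equation}\label{eq:goal}
\forall\pi_1\exists\pi_2\cdots\Q_k\pi_k.\ \mu_0\to\eta ,
\end{equation}
where the prefix consists of $k$ alternating quantifiers.
\end{lemma}
\begin{proof}
If $\pi_1$ is bound to $f[u]$, then $f[g_i(u)]$ is the unique choice for $\pi_2$ that satisfies $\gamma_i$. This proves the case $k=1$.

Let $k\geq2$, and let $E_i$ be the set of all $u$ such that $(f[u],f[g_i(u)])$ satisfies $\chi_i$. Split the outermost quantifier according to the mode of $\pi_1$. Mode $\mu_0$ contributes exactly~\eqref{eq:goal}. In mode $\mu_i$ with $i\in\{1,2\}$, the body reduces to $\gamma_i\land\chi_i$, which mentions only $\pi_1$ and $\pi_2$. So this mode contributes the statement that $E_i$ contains all inputs of mode $\mu_i$.

The test $\chi_i$ is a conjunction of infinitely many conditions, each of which inspects finitely many positions. It therefore defines a closed set of pairs of traces. The map $u\mapsto(f[u],f[g_i(u)])$ is continuous, so $E_i$ is closed. As mode $\mu_i$ is dense, $E_i$ contains all inputs of this mode iff it contains all inputs. For $i=1,2$ together, this is faithfulness.
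\qed
\end{proof}

\begin{theorem}\label{thm:main}
For every hard prefix of depth $k$, realizability is $\Sigma^1_{k+1}$-complete. One input and one output suffice for hardness.
\end{theorem}
\begin{proof}
\emph{Membership.} A strategy is coded by the set of pairs of a finite input history and a proposition that is output after it. A tuple of input sequences is coded by a set of natural numbers as well, and we may let every set be a code. A block of trace quantifiers then becomes one set quantifier over the inputs of these traces. The leading existential block merges with the quantifier for the strategy, and $k$ alternating set quantifiers follow. By (A1), the run of a deterministic parity automaton for the body is computable from the formula and these sets. Its acceptance is therefore an arithmetical condition, uniformly in the formula.

\emph{Hardness.} Given a sentence~\eqref{eq:sigma}, take $M$ from Lemma~\ref{lem:nf} and put
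\begin{align*}
\nm{copy}&\coloneqq\G\neg m_{\pi_k}\land\textstyle\bigwedge_{j<k}\G\bigl((y_j)_{\pi_j}\leftrightarrow(y_j)_{\pi_k}\bigr),\\
\eta&\coloneqq
\begin{cases}
\nm{copy}\land\G\F\nm{sig}_{\pi_k}&\text{if $k$ is even,}\\
\nm{copy}\to\F\G\neg\nm{sig}_{\pi_k}&\text{if $k$ is odd.}
\end{cases}
\end{align*}
Let $f$ be a faithful Mealy strategy. Fix traces $\pi_1,\dots,\pi_{k-1}$ of $f$, and let $Y_j$ be the set of positions where $y_j$ holds on $\pi_j$. The traces $\pi_k$ that satisfy $\nm{copy}$ have no mark. Their data words are exactly the words $(X_f,Y_1,\dots,Y_{k-1},Y_k)$ with arbitrary $Y_k\subseteq\nat$. By Lemma~\ref{lem:sim}(1), $\Q_k\pi_k.\,\eta$ is thus equivalent to $\Q_kY_k.\,A_M(X_f,Y_1,\dots,Y_k)$.

For $j<k$, this condition depends on $\pi_j$ only through $Y_j$, and $Y_j$ takes all values because $y_j$ is an input. The guard $\mu_0$ constrains only the selector, so it excludes no value of $Y_1$. This also holds for $k=1$. Hence $f$ satisfies~\eqref{eq:goal} iff
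\[
\forall Y_1\exists Y_2\cdots\Q_kY_k.\ A_M(X_f,Y_1,\dots,Y_k).
\]
If a Mealy strategy $f$ satisfies $\Phi(\eta)$, then it is faithful by Lemma~\ref{lem:dense}, and $X_f$ shows that the sentence is true. Conversely, if the sentence is true, take a witness $X$. The strategy from Lemma~\ref{lem:sim}(2) then realizes $\Phi(\eta)$, again by Lemma~\ref{lem:dense}. Lemma~\ref{lem:bit} reduces the number of inputs and outputs to one each.
\qed
\end{proof}

\begin{corollary}
HyperLTL realizability is many-one equivalent to truth in second-order arithmetic. No computable translation into formulas of bounded depth preserves realizability.
\end{corollary}
\begin{proof}
Both translations in the proof of Theorem~\ref{thm:main} are computable uniformly in $k$, and the first one applies to every prefix. A translation into depth at most $k$ would place a $\Sigma^1_{k+2}$-complete set in $\Sigma^1_{k+1}$.
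\qed
\end{proof}

The undecidability proof for $\forall\forall$ in~\cite{FHLST18} is a reduction from distributed synthesis. Reversing it gives the exact degree of that classical problem, for strategies with unrestricted memory.

\begin{corollary}
Consider two processes that do not communicate, each with one private input bit and one output bit. Deciding whether they have strategies that jointly satisfy a given LTL formula on all inputs is $\Sigma^1_2$-complete.
\end{corollary}
\begin{proof}
Membership follows as in Theorem~\ref{thm:main}. For hardness, let $\forall\pi\forall\pi'.\,\psi$ have the single input $i$ and the single output $o$. Give the first process the signals $i_\pi,o_\pi$ and the second the signals $i_{\pi'},o_{\pi'}$. Use the specification
$\psi\land(\G(i_\pi\leftrightarrow i_{\pi'})\to\G(o_\pi\leftrightarrow o_{\pi'}))$.
The second conjunct holds on all inputs iff both processes use the same strategy $f$. The first then holds on all inputs iff $f\vDash\forall\pi\forall\pi'.\,\psi$.
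\qed
\end{proof}

The step from $\forall\forall$ to $\forall\exists$ also has a set-theoretic meaning. By Shoenfield's theorem~\cite[Ch.~25]{Jec03}, forcing does not change the truth of $\Sigma^1_2$ sentences. So it does not change the realizability of $\exists^*\forall^*$ formulas. This fails with one $\forall\exists$ alternation.

\begin{corollary}
There is a $\forall\exists$ formula with one input and one output that, provably in ZFC, is realizable iff some subset of $\nat$ is not constructible. It is unrealizable in G\"odel's universe $L$ and realizable after adding a Cohen real.
\end{corollary}
\begin{proof}
Constructibility of a set $X\subseteq\nat$ is expressed by a $\Sigma^1_2$ formula~\cite[Ch.~25]{Jec03}. Hence ``some $X\subseteq\nat$ is not constructible'' is a $\Sigma^1_3$ sentence. Apply the reduction of Theorem~\ref{thm:main} with $k=2$, whose correctness we proved in ZFC.
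\qed
\end{proof}

\section{Finite-State Realizability}\label{sec:finite}

The two procedures for universal HyperLTL in~\cite{FHLST18} search for finite implementations and for finite counterexample strategies. By Theorem~\ref{thm:main}, neither the realizable nor the unrealizable $\forall\forall$ formulas are recursively enumerable. So neither search can be made complete by choosing a richer kind of finite, checkable certificate.

The picture changes if only finite-state strategies count as solutions: all hard prefixes then have the same degree. For universal prefixes, this is essentially the classical undecidability argument for distributed synthesis~\cite{PR90}. Our construction covers all hard prefixes at once.

\begin{theorem}
For every hard prefix, realizability by a finite-state strategy is $\Sigma^0_1$-complete. One input and one output suffice for hardness.
\end{theorem}
\begin{proof}
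For membership, enumerate the finite transition systems and use the decidability of HyperLTL model checking~\cite{CFKMRS14}.

For hardness, we reduce from halting on the blank tape. Normalize $M$ so that it halts on cell $0$ in state $s_!$ and does not use this state otherwise. Let $k$ be the depth of the prefix. Take $Z=\emptyset$ and identify the only letter of $2^Z$ with the blank. Put $\eta\coloneqq(\G\neg m_{\pi_1})\to\F\nm{sig}_{\pi_1}$.

If a Mealy strategy $f$ satisfies $\Phi(\eta)$, then it is faithful and $\nm{sig}$ occurs on $f[\emptyset^\omega]$, by Lemma~\ref{lem:dense}. So $M$ halts, by Lemma~\ref{lem:sim}(1). Conversely, suppose that $M$ halts at time $T$. Then the strategy from Lemma~\ref{lem:sim}(2) with $X=\emptyset$ satisfies $\Phi(\eta)$. We have $C_t=C_T$ for $t\geq T$, and each configuration is eventually blank. The strategy therefore needs only a counter up to $T$ and a bounded pointer into one of $C_0,\dots,C_T$, so it is finite-state. Lemma~\ref{lem:bit} completes the reduction.
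\qed
\end{proof}

\section{Conclusion}

The complexity of HyperLTL realizability is now known for every quantifier prefix. The decidable prefixes are complete for \textsc{PSpace}, \textsc{2ExpTime}, or \tes. Every other prefix is $\Sigma^1_{k+1}$-complete, where $k$ is its depth, and the full problem is as hard as second-order arithmetic. These levels collapse to $\Sigma^0_1$ for finite-state implementations. Restricting attention to finite implementations, as bounded synthesis does, is therefore what makes the problem semi-decidable.

\begin{thebibliography}{99}
\bibitem{CFKMRS14} Clarkson, M.R., Finkbeiner, B., Koleini, M., Micinski, K.K., Rabe, M.N., S\'anchez, C.: Temporal logics for hyperproperties. In: POST (2014)
\bibitem{CS10} Clarkson, M.R., Schneider, F.B.: Hyperproperties. J. Comput. Secur. 18(6) (2010)
\bibitem{DK08} Dax, C., Klaedtke, F.: Alternation elimination by complementation. In: LPAR (2008)
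\bibitem{Fin25} Finkbeiner, B.: Logics and algorithms for hyperproperties. arXiv:2501.08063
\bibitem{FHHT20} Finkbeiner, B., Hahn, C., Hofmann, J., Tentrup, L.: Realizing $\omega$-regular hyperproperties. In: CAV (2020). arXiv:2101.07161
\bibitem{FHLST18} Finkbeiner, B., Hahn, C., Lukert, P., Stenger, M., Tentrup, L.: Synthesizing reactive systems from hyperproperties. In: CAV (2018). arXiv:1905.13511
\bibitem{FHLST20} Finkbeiner, B., Hahn, C., Lukert, P., Stenger, M., Tentrup, L.: Synthesis from hyperproperties. Acta Informatica 57 (2020)
\bibitem{Fin16} Finkel, O.: Infinite games specified by 2-tape automata. Ann. Pure Appl. Logic 167 (2016). arXiv:1312.3797
\bibitem{FKTZ25} Fortin, M., Kuijer, L.B., Totzke, P., Zimmermann, M.: HyperLTL satisfiability is highly undecidable, HyperCTL$^*$ is even harder. Log. Methods Comput. Sci. 21(1) (2025)
\bibitem{Jec03} Jech, T.: Set Theory, 3rd edn. Springer (2003)
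\bibitem{KZ16} Klein, F., Zimmermann, M.: Prompt delay. In: FSTTCS (2016). arXiv:1602.05045
\bibitem{KV01} Kupferman, O., Vardi, M.Y.: Weak alternating automata are not that weak. ACM Trans. Comput. Log. 2(3) (2001)
\bibitem{MZ20} Mascle, C., Zimmermann, M.: The keys to decidable HyperLTL satisfiability: Small models or very simple formulas. In: CSL (2020)
\bibitem{PR79} Peterson, G.L., Reif, J.H.: Multiple-person alternation. In: FOCS (1979)
\bibitem{Pit07} Piterman, N.: From nondeterministic B\"uchi and Streett automata to deterministic parity automata. Log. Methods Comput. Sci. 3(3) (2007)
\bibitem{PR89} Pnueli, A., Rosner, R.: On the synthesis of a reactive module. In: POPL (1989)
\bibitem{PR90} Pnueli, A., Rosner, R.: Distributed reactive systems are hard to synthesize. In: FOCS (1990)
\bibitem{RZ25} Regaud, G., Zimmermann, M.: The complexity of generalized HyperLTL with stuttering and contexts. arXiv:2504.08509 (2025)
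\bibitem{RZ26} Regaud, G., Zimmermann, M.: The complexity of asynchronous HyperLTL. arXiv:2606.06091 (2026)
\bibitem{Rog87} Rogers, H.: Theory of Recursive Functions and Effective Computability. MIT Press (1987)
\bibitem{Ros92} Rosner, R.: Modular Synthesis of Reactive Systems. Ph.D. thesis, Weizmann Institute of Science (1992)
\bibitem{SVW87} Sistla, A.P., Vardi, M.Y., Wolper, P.: The complementation problem for B\"uchi automata with applications to temporal logic. Theor. Comput. Sci. 49 (1987)
\bibitem{VW94} Vardi, M.Y., Wolper, P.: Reasoning about infinite computations. Inf. Comput. 115(1) (1994)
\bibitem{Zie98} Zielonka, W.: Infinite games on finitely coloured graphs with applications to automata on infinite trees. Theor. Comput. Sci. 200 (1998)
\end{thebibliography}

\end{document}
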